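\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Connected sums of degenerate constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the results}

A basic way of making new constant mean curvature (CMC) surfaces from old ones is to let two of them touch, with opposite orientations, and to open the point of contact into a small catenoidal neck. Mazzeo, Pacard and Pollack \cite{MPP} proved that this can be done for compact surfaces with boundary in $\R^3$, provided that neither surface has a nonzero Jacobi field vanishing on its boundary. This nondegeneracy hypothesis is hard to check, and it fails already for a hemisphere. The purpose of this paper is to remove it. We show that the connected sum always exists if the boundary may move along arbitrarily short arcs, and we determine exactly which first order motions of the boundary are compatible with a neck. The conclusion of \cite{MPP}, in which the boundaries undergo only rigid motions, turns out to be true for some degenerate summands and false for others.

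Let $M$ be a Riemannian manifold of dimension $n+1\geq3$. Let $X:\Si\to M$ be a smooth immersion of a compact, possibly disconnected, $n$-manifold with boundary, with unit normal $\nu$ and constant mean curvature $H\in\R$. Our convention is that the mean curvature vector is $H\nu$ and that $H$ is the sum of the principal curvatures. A {\em contact} is a pair $(p_1,p_2)$ of interior points with $X(p_1)=X(p_2)$ and $\nu(p_1)=-\nu(p_2)$. We use normal coordinates $(x,z)\in\R^n\times\R$ centred at $X(p_1)$, with $\nu(p_1)=\del_z$. We denote by $\Si^c$ the catenoid with vertical axis and waist $\{|x|=1,\ z=0\}$, oriented by the normal pointing away from the axis.

\begin{definition}\label{de:sum}
A family $S_\e$, $0<\e\leq\e_0$, of smooth compact immersed hypersurfaces with mean curvature $H$ is a {\bf connected sum} at the contact $(p_1,p_2)$ if the following holds as $\e\to0$.
\begin{enumerate}
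\item $S_\e$ is the union of two pieces. The first is the normal graph of a function $v_\e$ over the complement in $\Si$ of two discs which shrink to $p_1$ and $p_2$. Here $v_\e\to0$ uniformly, and in $C^\infty$ on compact subsets of $\Si\setminus\{p_1,p_2\}$. The second is a cylinder $[0,1]\times S^{n-1}$ which joins the two new boundary spheres, and whose image shrinks to the origin.
\item This cylinder contains essential subcylinders whose dilates by $\e^{-1}$ converge to the oriented catenoid $\Si^c$, smoothly on compact sets.
\end{enumerate}
We call $\beta_\e=v_\e|_{\del\Si}$ the {\bf boundary displacement}.
\end{definition}

\begin{theorem}[Connected sum theorem]\label{th:1}
Let $I$ be any open subset of $\del\Si$ which meets every component of $\Si$. At every contact there is a connected sum whose boundary coincides with that of $\Si$ outside $I$. The same holds simultaneously at any finite number of disjoint contacts, and the sizes of the necks may then be chosen independently in $(0,\e_0]$.
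\end{theorem}

\begin{remark}
The only assumption on the summands is that they have boundary, and it cannot be dropped. If one of two summands in $\R^3$ were closed, the waist of the neck would bound in $S_\e$. Integrating $\Delta X=H\nu$ over the region it bounds, as in the flux formula of \cite{KKS}, would give $2\pi\e(1+o(1))=O(\e^2)$.
\end{remark}

Our other results concern the setting of \cite{MPP}. Thus $M=\R^3$ and $\Si=\Si_1\sqcup\Si_2$, where each $\Si_i$ is connected, has nonempty boundary and contains $p_i$. We speak of a connected sum {\em up to rigid motions} if, in Definition~\ref{de:sum}, the graph over $\Si_i$ may be moved by a rigid motion $\tau_{i,\e}$ tending to the identity. Such a connected sum is {\em rigid} if $\beta_\e=0$, so that $\del S_\e=\tau_{1,\e}(\del\Si_1)\cup\tau_{2,\e}(\del\Si_2)$. In this language, Theorem 1 of \cite{MPP} produces a rigid connected sum of any two nondegenerate surfaces.

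To state the general result we attach a cone to each summand, omitting the index $i$. Let $\cH(v)$ be the mean curvature of the normal graph of $v$, and let $L=\Delta+|A|^2$ be its linearization at $0$. Let $K$ be the space of solutions of $L\phi=0$ which vanish on $\del\Si$. Its dimension $k$ is the {\em nullity}. We fix a basis of $K$ and write it as a vector $\Phi=(\phi_1,\dots,\phi_k)$. Throughout, $\alpha=1/2$.

\begin{definition}\label{de:cone}
A continuous function $\omega$ on $\Si$ is an {\bf admissible load} if there are numbers $t_j\downarrow0$ and functions $v_j\to0$ in $C^{2,\alpha}(\Si)$, vanishing on $\del\Si$, such that $(\cH(v_j)-H)/t_j\to\omega$ uniformly. We set
\[
\cC=\Big\{\int_\Si\omega\,\Phi\ :\ \omega\text{ is an admissible load}\Big\}\subset\R^k .
\]
\end{definition}

The cone $\cC$ contains $0$, and we shall compute it from a real analytic map $F$ between neighbourhoods of $0$ in $\R^k$, the {\em reduced map} of \S\ref{se:red}. For a point $q\in\Si$ and a function $b$ on $\del\Si$, let
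\[
\ell(q,b)=\int_{\del\Si}b\,\del_\eta\Phi-2\pi\,\Phi(q),
\]
where $\eta$ is the outward conormal.

\begin{theorem}[Balancing criterion]\label{th:2}
Let $b_i\in C^\infty(\del\Si_i)$. There is a connected sum up to rigid motions, with boundary displacement $\e b_i+o(\e)$ in $C^{2,\alpha}(\del\Si_i)$, if and only if
\begin{equation}\label{eq:bal}
\ell_i(p_i,b_i)\in\cC_i,\qquad i=1,2 .
\end{equation}
This condition is necessary even if $\e$ only runs through a sequence tending to $0$. When it holds, the term $o(\e)$ may be taken in a $k_i$-dimensional space of smooth functions supported in any prescribed arc of $\del\Si_i$. There is an open dense set of pairs $(b_1,b_2)$ for which, when (\ref{eq:bal}) holds, this term may be taken to be zero.
\end{theorem}

If $k_1=k_2=0$, then (\ref{eq:bal}) is vacuous and the correction term is zero, so we recover the theorem of \cite{MPP}. In general, (\ref{eq:bal}) can always be arranged by functions $b_i$ supported in short arcs. Hence a displacement $O(\e)$ always suffices, and it cannot be improved to $o(\e)$ unless $-\Phi_i(p_i)\in\cC_i$ for both $i$. For the rigid problem itself we prove the following.

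\begin{theorem}[Rigid connected sums]\label{th:3}
If a rigid connected sum exists, then $-\Phi_i(p_i)\in\cC_i$ for $i=1,2$. The converse holds provided that each summand has at least one of the following properties.
\begin{itemize}
\item[(a)] The elements of $K$ which vanish at $p$ form a space of dimension at most one.
\item[(b)] No nonzero element of $K$ vanishes at $p$ together with its gradient.
\item[(c)] The reduced map has an isolated zero of nonzero degree at $0$. In this case $\cC=\R^k$, so there is no condition on $p$.
\end{itemize}
\end{theorem}

\begin{proposition}[Scope of the criterion]\label{pr:scope}
Property (a) holds at every point if $k\leq1$. Property (b) holds on an open dense set of points if $k\leq3$. Property (c) holds, whatever the nullity, if $\Si$ is a strict local minimum of ${\rm Area}+H\,{\rm Vol}$ among $C^{2,\alpha}$-close surfaces with the same boundary.
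\end{proposition}

\begin{proposition}[Examples]\label{pr:ex}
Give the following surfaces their outward normals; reversing the normal replaces $\cC$ by $-\cC$.
\begin{enumerate}
\item A hemisphere has nullity one, and $\cC=[0,\infty)$ if $\phi_1$ is chosen positive.
\item The unit cylinder $[0,N\pi]\times S^1$ has nullity one, with $\phi_1=\sin t$. Its cone is $\R$ if $N$ is even and $(-\infty,0]$ if $N$ is odd.
\end{enumerate}
\end{proposition}

Reversing both normals and interchanging the indices exchanges the two families described in \cite[Remark 1]{MPP}, whose necks resemble those of unduloids and of nodoids. Two hemispheres therefore have a rigid connected sum of nodoid type at any pair of interior points, but never one of unduloid type. Two unit cylinders of length $3\pi$, touching at $t=\pi/2$ on the first and $t=3\pi/2$ on the second, have no rigid connected sum of either type. So the nondegeneracy hypothesis cannot simply be deleted from the theorem of \cite{MPP}, and the set $I$ in Theorem~\ref{th:1} cannot be dispensed with.

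One question is left open. If $-\Phi_i(p_i)\in\cC_i$ but some summand has none of the properties (a), (b), (c), we obtain a displacement $o(\e)$, and we do not know whether it can always be made zero.

The gluing theorems for general summands that we know of assume nondegeneracy. Besides \cite{MPP}, see \cite{J} for an end-to-end construction in higher dimensions and \cite{KM} for doublings in Riemannian three-manifolds. For particular degenerate summands, such as spheres, Jacobi fields have been handled by symmetry or by balancing \cite{K,BP,Bu}. Several of our tools are borrowed. Weights between $1$ and $2$ are used in \cite{MPP}, and in Kleene's uniform solution of the Dirichlet problem on necks \cite{Kl}. The linear theory on higher dimensional catenoids goes back to \cite{FP}. Solving modulo a substitute kernel is a device of Kapouleas \cite{K}, and the real analytic reduction is like that of \cite{KMP}. Removing a cokernel by varying the boundary, through unique continuation, goes back at least to White \cite{W}. Proposition~\ref{pr:runge} is a form of the Runge approximation theorem of Lax and Malgrange \cite{La,Ma}.

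Our argument departs from that of \cite{MPP} at its first step, since a degenerate surface has no Green function. We insert the neck crudely, with a cutoff, and correct it in a space of functions of size $r^{3/2}$, where $r$ is the distance to the axis. The force exerted by the neck is invisible at this level of accuracy. We recover it afterwards by capping off each sheet and applying an $L^1$ estimate. This computation applies to every connected sum, not only to those that we construct, which is why the resulting condition is also necessary.

The linear analysis occupies \S\S\ref{se:cat} and \ref{se:punct}, and Theorem~\ref{th:1} is proved in \S\ref{se:neck}. The reduced map is studied in \S\ref{se:red} and the force of a neck in \S\ref{se:force}. In \S\ref{se:mod} we glue modulo the Jacobi fields, and in \S\ref{se:solve} we solve the remaining equations, proving Theorems~\ref{th:2} and \ref{th:3}. The two propositions are proved in \S\ref{se:ex}. An appendix contains an estimate for CMC annuli.

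\section{Notation}

We fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $P$ be the set of points of $\Si$ which belong to the given contacts, and let $\Si^*=\Si\setminus P$. Near $p_i$, the hypersurface is a graph $z=u_i(x)$ with $u_i(0)=0$ and $\nabla u_i(0)=0$. We use $x$ as a coordinate on the discs $\{r\leq3r_0\}$, where $r=|x|$ and $r_0$ is small, and we extend $r$ smoothly so that $r>3r_0$ elsewhere.

On any hypersurface $N$ on which $r>0$ is defined, we measure H\"older norms in the induced metric multiplied by $r^{-2}$, and set
\[
\|w\|_{\cX(N)}=\|r^{-3/2}w\|_{C^{2,\alpha}},\qquad \|f\|_{\cY(N)}=\|r^{1/2}f\|_{C^{0,\alpha}} .
\]
Constants $c$ and $C$ are positive and independent of $\e$.

In a general manifold the Jacobi operator is $L=\Delta+|A|^2+{\rm Ric}(\nu,\nu)$, and $K$ and $\Phi$ are defined as before. Put $B\beta=\int_{\del\Si}\beta\,\del_\eta\Phi$. By Green's formula and the Fredholm alternative,
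\begin{equation}\label{eq:fred}
Lv=f,\quad v|_{\del\Si}=\beta\quad\text{is solvable}\iff\int_\Si f\,\Phi+B\beta=0 .
\end{equation}
We use unique continuation \cite{Ar} in the following form. A solution of $Lv=0$ on a connected manifold is zero if it vanishes on an open set, or if its Cauchy data vanish on an open piece of the boundary. (The second case reduces to the first on extending $v$ by zero.) In particular, $B$ maps $C_c^\infty(I)$ onto $\R^k$.

\section{The Jacobi operator on the truncated catenoid}\label{se:cat}

\begin{lemma}\label{le:cat}
For $R\geq2$, let $N_R=\Si^c\cap\{r\leq R\}$. The Euclidean Jacobi operator $L^c:\cX(N_R)\to\cY(N_R)$ has a right inverse whose norm is bounded independently of $R$.
\end{lemma}

\begin{proof}
The metric of $\Si^c$ is $r^2(ds^2+g_{S^{n-1}})$, where $r^{n-1}=\cosh((n-1)s)$, and
\[
r^2L^c=\del_s^2+(n-2)\tanh((n-1)s)\,\del_s+\Delta_{S^{n-1}}+n(n-1)r^{2-2n}.
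\]
Let $L_j$ be the ordinary differential operator which this induces on spherical harmonics of degree $j$. We must solve $r^2L^cw=\tilde f$, where $\tilde f=r^2f$, and we may assume that $|\tilde f|\leq r^{3/2}$.

For $j=0,1$ we take the solution with zero Cauchy data at $s=0$. As $|s|\to\infty$, the operator $L_j$ converges exponentially to one with constant coefficients, whose exponents $j$ and $2-n-j$ are at most $1$. Since $r$ is comparable to $e^{|s|}$, variation of constants gives $|w|\leq Cr^{3/2}$.

On the complement of these modes we impose Dirichlet conditions. One computes that
\[
L_2r^{1-n}=-(n+1)r^{1-n},\qquad L_2r^{3/2}=\Big(-\frac n2-\frac34+o(1)\Big)r^{3/2}\quad\text{as } r\to\infty .
\]
Hence $h=r^{3/2}+C_0r^{1-n}$ satisfies $L_2h\leq-ch$ on all of $\R$ if $C_0$ is large. The function $m(s)=\|w(s,\cdot)\|_{L^2(S^{n-1})}$ satisfies $L_2m\geq-\|\tilde f(s,\cdot)\|_{L^2}$ wherever it is positive. At a positive maximum $\mu$ of $m/h$ we have $L_2m\leq\mu L_2h\leq-c\mu h$, so $\mu\leq C$. The same argument proves uniqueness, and existence follows from the Fredholm alternative. Schauder estimates complete the proof.
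\end{proof}

\section{The Jacobi operator on the punctured hypersurface}\label{se:punct}

\begin{lemma}\label{le:reg}
Let $v\in W^{1,2}(\Si)$ solve $Lv=f\in\cY(\Si^*)$, with boundary values $\beta\in C^{2,\alpha}(\del\Si)$. Then $v\in C^{1,\alpha}(\Si)$. If $\varphi$ is smooth and has the same $1$-jet as $v$ along $P$, then
\[
\|v\|_{C^{1,\alpha}}+\|v-\varphi\|_{\cX(\Si^*)}\leq C\big(\|f\|_{\cY}+\|\beta\|_{C^{2,\alpha}}+\|v\|_{L^2}+\|\varphi\|_{C^3}\big).
\]
\end{lemma}

\begin{proof}
Near a point of $P$, write $f\,d{\rm vol}=\hat f\,dx$. Then $\hat f$ is the Euclidean divergence of $V(x)=x\int_0^1t^{n-1}\hat f(tx)\,dt$. This field is $O(r^{1/2})$ in the scale invariant $C^{0,1/2}$ norm, so it belongs to $C^{0,1/2}$. The Schauder theory for equations in divergence form \cite[\S8.11]{GT} gives $v\in C^{1,1/2}$. Thus $v-\varphi=O(r^{3/2})$, and we conclude by rescaled Schauder estimates.
\end{proof}

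\begin{proposition}\label{pr:runge}
There is a finite dimensional space $E\subset C_c^\infty(I)$ such that
\[
\cX(\Si^*)\times E\ni(w,\beta)\longmapsto(Lw,\ w|_{\del\Si}-\beta)\in\cY(\Si^*)\times C^{2,\alpha}(\del\Si)
\]
has a bounded right inverse.
\end{proposition}

\begin{proof}
We claim that the smooth solutions of $Lv=0$ with boundary values in $C_c^\infty(I)$ realize all $1$-jets along $P$. Let $T$ be a distribution of order at most one, supported in $P$, which annihilates these solutions. It annihilates $K$, so there is a distribution $G$, smooth on $\Si^*$, with $LG=T$ and $G|_{\del\Si}=0$.

If $\beta\in C_c^\infty(I)$ and $B\beta=0$, then $\beta$ is the boundary value of a solution $v$, and Green's formula gives $0=T(v)=\int_{\del\Si}\beta\,\del_\eta G$. Hence $\del_\eta G=\del_\eta\phi$ on $I$ for some $\phi\in K$. Every component of $\Si^*$ meets $I$, so by unique continuation $G-\phi$ is supported in $P$. If it were nonzero, $T=L(G-\phi)$ would have order at least two. Thus $T=0$, which proves the claim.

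Choose $E$ so that $B(E)=\R^k$, and so that $E$ contains the boundary values of finitely many solutions whose $1$-jets span. Given $(f,\beta_0)$, use (\ref{eq:fred}) to choose $\beta_1\in E$ and $v\perp K$, depending linearly on the data, with $Lv=f$ and $v|_{\del\Si}=\beta_0+\beta_1$. Subtract from $v$ a combination of the chosen solutions with the same $1$-jet along $P$. By Lemma~\ref{le:reg}, the difference is bounded in $\cX(\Si^*)$.
\end{proof}

\section{Inserting the neck}\label{se:neck}

We describe the construction at one contact. If there are several, it is carried out at each of them with its own value of $\e$, and the estimates hold with the largest of these values.

The two halves of $\e\Si^c$ are the graphs $z=\pm c_\e(r)$, where
\[
c_\e(r)=\e\int_1^{r/\e}(t^{2n-2}-1)^{-1/2}\,dt .
\]
Let $\chi_\e=\chi(r/\sqrt\e)$. Define $\Si_\e$ by replacing the graph of $u_i$ over $\{r\leq2\sqrt\e\}$ by the graph of
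\[
\chi_\e u_i+(-1)^i(1-\chi_\e)c_\e,\qquad\e\leq r\leq2\sqrt\e .
\]
This hypersurface agrees with $\e\Si^c$ for $r\leq\sqrt\e$ and with $\Si$ for $r\geq2\sqrt\e$, and the orientations match. Let $\cH_\e(w)$ be the mean curvature of the normal graph of $w$ over $\Si_\e$, and let $L_\e=D\cH_\e(0)$.

On the transition annuli, the $j$-th derivatives of the graph functions are $O(\e|\log\e|\,r^{-j})$. The ambient metric is Euclidean up to second order at the origin, so the mean curvature of $\e\Si^c$ is $O(r)$, with the corresponding bounds for derivatives. Therefore
\begin{equation}\label{eq:err}
\|\cH_\e(0)-H\|_{\cY(\Si_\e)}\leq C\e^{1/4}|\log\e| .
\end{equation}
After dilation by $r^{-1}$ about any of its points, $\Si_\e$ has locally bounded geometry, uniformly in $\e$. Hence $r\cH_\e(w)$ is a smooth function of $(r^{-1}w,\nabla w,r\nabla^2w)$ near $0$, with uniform bounds. These arguments are $O(r^{1/2}\|w\|_\cX)$, so for $\|w\|_\cX\leq c$ we have
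\begin{equation}\label{eq:quad}
\|(D\cH_\e(w)-L_\e)w'\|_{\cY}\leq C\|w\|_{\cX}\|w'\|_{\cX}.
\end{equation}

We next transfer right inverses from $\Si^*$ to $\Si_\e$. Let $V$ and $V'$ be Banach spaces, and consider a bounded operator
\[
\cD:\cX(\Si^*)\times V\to\cY(\Si^*)\times V',\qquad\cD(w,y)=(Lw+Ty,\ T'(w,y)),
\]
where $Ty$ is supported in $\{r\geq r_0\}$ and $T'$ depends only on $y$ and on the restriction of $w$ to this set. Replacing $L$ by $L_\e$ defines an operator $\cD_\e$ on $\Si_\e$.

\begin{proposition}\label{pr:transfer}
If $\cD$ has a bounded right inverse, then for small $\e$ so has $\cD_\e$, with norm bounded independently of $\e$.
\end{proposition}

\begin{proof}
Given $(f,y')$, solve $\cD(w_1,y)=(\chi_\e f,y')$ on $\Si^*$. By Lemma~\ref{le:cat} and scaling, also solve $L^cw_0=(1-\chi_\e)f$ on $\e\Si^c\cap\{r\leq\e^{1/4}\}$. Both solutions are uniformly bounded. With $t=\log r/\log\e$, put $\kappa_0=\chi(8t-1)$ and $\kappa_1=\chi(7-8t)$. Then $\kappa_0$ is $1$ for $r\leq\e^{3/8}$ and $0$ for $r\geq\e^{1/4}$, while $\kappa_1$ is $1$ for $r\geq\e^{5/8}$ and $0$ for $r\leq\e^{3/4}$.

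Identify the sheets by means of the coordinate $x$, and set $w=\kappa_0w_0+\kappa_1w_1$. Then $T'(w,y)=y'$, and
\[
L_\e w+Ty-f=\kappa_0(L_\e-L^c)w_0+\kappa_1(L_\e-L)w_1+[L_\e,\kappa_0]w_0+[L_\e,\kappa_1]w_1 .
\]
The commutators have norm $O(1/|\log\e|)$ from $\cX$ to $\cY$. On $\e^{3/4}\leq r\leq\e^{1/4}$, the sheets of $\Si$, $\Si_\e$ and $\e\Si^c$ are graphs of functions $U$ with $r^{j-1}|\nabla^jU|\to0$ uniformly, for each $j\geq0$. For smaller $r$ we have $\Si_\e=\e\Si^c$, in a metric which tends to the Euclidean one after rescaling. For larger $r$ we have $\Si_\e=\Si$. So the first two terms are also $o(1)\|(f,y')\|$ in $\cY$, and a Neumann series gives the right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
With $E$ as in Proposition~\ref{pr:runge}, define
\[
\cN_\e(w,\beta)=(\cH_\e(w)-H,\ w|_{\del\Si}-\beta)\quad\text{on }\cX(\Si_\e)\times E .
\]
By Propositions~\ref{pr:runge} and \ref{pr:transfer}, $D\cN_\e(0)$ has a uniformly bounded right inverse $\mathcal G_\e$. By (\ref{eq:quad}), the map $\cN_\e\circ\mathcal G_\e-{\rm Id}$ has Lipschitz constant at most $1/2$ on a ball of fixed radius. By (\ref{eq:err}) and the contraction principle, $\cN_\e$ has a zero of norm $O(\e^{1/4}|\log\e|)$.

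The normal graph $S_\e$ of $w$ has mean curvature $H$, and $w|_{\del\Si}\in E$. Outside the discs $\{r\leq2\sqrt\e\}$ it is a normal graph over $\Si$. On $\{r\leq R\e\}$, for fixed $R$, we have $w/\e=O(\e^{1/2})$ in the rescaled $C^{2,\alpha}$ norm. Since $E$ is a finite dimensional space of smooth functions, elliptic regularity gives smoothness and the $C^\infty$ convergence required by Definition~\ref{de:sum}.
\end{proof}

\section{The reduced map}\label{se:red}

From now on we work in $\R^3$. In this section $\Si$ denotes one summand. By unique continuation there are smooth functions $\psi_1,\dots,\psi_k$, supported in the interior of $\{r>3r_0\}$, with $\int\psi_l\phi_m=\delta_{lm}$. Write
\[
\Psi\lambda=\sum_l\lambda_l\psi_l,\qquad\Pi v=\Big(\int\psi_1v,\dots,\int\psi_kv\Big).
\]
By (\ref{eq:fred}), the problem
\begin{equation}\label{eq:mod}
Lv-\Psi\lambda=f,\qquad v|_{\del\Si}=\beta,\qquad\Pi v=\xi
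\end{equation}
has a unique solution $(v,\lambda)$, and $\lambda=-\int f\Phi-B\beta$. The map $\cH:C^{2,\alpha}\to C^{0,\alpha}$ is real analytic near $0$. By the implicit function theorem there are real analytic maps $W(\xi,\beta)\in C^{2,\alpha}(\Si)$ and $F(\xi,\beta)\in\R^k$, vanishing at $(0,0)$, such that
\[
\cH(W)=H+\Psi F,\qquad W|_{\del\Si}=\beta,\qquad\Pi W=\xi .
\]
The {\em reduced map} is $F(\xi)=F(\xi,0)$. Since $DF(0,0)(\xi,\beta)=-B\beta$, we have
\begin{equation}\label{eq:taylor}
F(\xi,\beta)=F(\xi)-B\beta+O\big((|\xi|+\|\beta\|)\,\|\beta\|\big).
\end{equation}

The next lemma computes $F$ from any approximate solution. It requires no relation between the size of that solution and the size of its error.

\begin{lemma}\label{le:load}
Suppose that $v_j\in C^2(\Si)$ tends to $0$ uniformly, that $\nabla v_j$ is uniformly bounded and tends to $0$ almost everywhere, and that $\beta_j=v_j|_{\del\Si}\to0$ in $C^{2,\alpha}$. Suppose also that
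\[
\cH(v_j)=H+\Psi\lambda_j+t_j\omega_j,
\]
where $t_j>0$, and $\omega_j$ is bounded in $L^1$ and converges weakly to a measure $\mu$. Then
\[
\frac{F(\Pi v_j,\beta_j)-\lambda_j}{t_j}\longrightarrow\int_\Si\Phi\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $W_j$ and $F_j$ be the values of $W$ and $F$ at $(\Pi v_j,\beta_j)$, and let $d_j=v_j-W_j$. Then $d_j|_{\del\Si}=0$ and $\Pi d_j=0$. The area element of the normal graph of $v$ is $a(v,\nabla v)$, where
\[
a(z,\zeta)=J(z)\sqrt{1+|(1-zA)^{-1}\zeta|^2},\qquad J(z)=\det(1-zA).
\]
The first variation formula gives $J(v)\cH(v)=\dv a_\zeta-a_z$. Subtracting this identity for $W_j$ from that for $v_j$, we obtain
\begin{equation}\label{eq:diff}
\mathcal L_jd_j=J(v_j)\big(\Psi(\lambda_j-F_j)+t_j\omega_j\big),
\end{equation}
where
\[
\mathcal L_jd=\dv(\bar a_{\zeta\zeta}\nabla d+\bar a_{\zeta z}d)-\bar a_{z\zeta}\cdot\nabla d-\big(\bar a_{zz}+\bar J_z\,\cH(W_j)\big)d ,
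\]
and bars denote averages along the segment from $W_j$ to $v_j$. These operators are symmetric and uniformly elliptic. Their coefficients are uniformly bounded and converge almost everywhere to those of $L$.

We now use Stampacchia's duality argument \cite{St}. Fix $\Lambda$ so large that $\Lambda-\mathcal L_j$ is uniformly coercive. For a vector field $V\in L^3$, the solution $h\in W_0^{1,2}$ of $(\mathcal L_j-\Lambda)h=\dv V$ satisfies $\|h\|_{L^\infty}\leq C\|V\|_{L^3}$, by \cite[Theorem 8.15]{GT}. Pairing this equation with $d_j$ gives
\[
\|\nabla d_j\|_{L^{3/2}}\leq C\big(\|\mathcal L_jd_j\|_{L^1}+\|d_j\|_{L^1}\big)\leq Cn_j,\qquad n_j:=t_j+|\lambda_j-F_j|+\|d_j\|_{L^1}.
\]
Any subsequence therefore has a further subsequence along which $t_j/n_j\to t$, $(\lambda_j-F_j)/n_j\to\lambda$, and $d_j/n_j\to d$ weakly in $W_0^{1,3/2}$ and strongly in $L^1$. We have $t+|\lambda|+\|d\|_{L^1}=1$ and $\Pi d=0$. By dominated convergence we may pass to the limit in (\ref{eq:diff}), so that
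\[
\int d\,L\varphi=\int\varphi\,\Psi\lambda+t\int\varphi\,d\mu
\]
for all smooth $\varphi$ vanishing on $\del\Si$. Taking $\varphi\in K$ gives $\lambda=-t\int\Phi\,d\mu$. If $t=0$, then $\lambda=0$ and $d\in K$, so $d=0$ because $\Pi d=0$. This contradicts the normalization. Hence $t>0$, and $(F_j-\lambda_j)/t_j\to-\lambda/t=\int\Phi\,d\mu$.
\end{proof}

\begin{lemma}\label{le:cone}
\begin{enumerate}
\item $\cC$ is the set of limits of sequences $F(\xi_j)/t_j$, where $\xi_j\to0$ and $t_j\downarrow0$.
\item For each $y\in\cC$ there is a continuous curve $\xi(t)$, defined for small $t>0$, such that $\xi(t)\to0$ and $F(\xi(t))/t\to y$ as $t\to0$.
\item There is a closed nowhere dense set $\mathcal Z\subset\R^k$ with the following property. Each point of $\cC\setminus\mathcal Z$ is the centre of a closed ball on which there are continuous maps $\xi_t$, for small $t>0$, such that $\xi_t(y)\to0$ and $F(\xi_t(y))/t\to y$ uniformly as $t\to0$.
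\end{enumerate}
\end{lemma}

\begin{proof}
If $F(\xi_j)/t_j\to y$, the functions $W(\xi_j,0)$ show that $\Psi y$ is an admissible load, and $\int(\Psi y)\Phi=y$. The opposite inclusion is Lemma~\ref{le:load} with $\lambda_j=0$. This proves (1).

Restrict $F$ to a small closed ball. It is then definable in the o-minimal structure of globally subanalytic sets, and by (1) so is $\cC$. We use curve selection, monotonicity, definable choice and cell decomposition in this structure \cite{DM}. If $y\in\cC$, then $(0,0,y)$ lies in the closure of $\{(\xi,t,y'):t>0,\ F(\xi)=ty'\}$. A definable curve in this set which tends to $(0,0,y)$ can be parametrized by $t$ near its end. This proves (2).

For $(y,t)\in\cC\times(0,1)$, choose definably a point $\xi_t(y)$ which minimizes $|\xi|+|F(\xi)/t-y|$. By (2), the minimum tends to $0$ with $t$. It is $1$-Lipschitz in $y$, so the convergence is locally uniform. Take a cell decomposition of $\R^k\times\R$, compatible with $\cC\times(0,1)$, such that $\xi_t(y)$ is continuous on each cell of that set. Let $\mathcal Z$ be the complement of the open cells in the induced decomposition of $\R^k$. A point of $\cC\setminus\mathcal Z$ lies in an open cell $O\subset\cC$. The map $\xi_t(y)$ is continuous on a set $\{y\in O,\ 0<t<t_0(y)\}$, with $t_0$ continuous and positive, and (3) follows.
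\end{proof}

\section{The force exerted by a neck}\label{se:force}

\begin{proposition}\label{pr:force}
Let $S_\e$ be defined along a sequence $\e\to0$. Suppose that it satisfies the definition of a connected sum up to rigid motions, with two relaxations. The graph over $\Si_i$ has mean curvature $H+\Psi_i\lambda_{i,\e}$, and convergence is required only in $C^2$, with $\beta_\e\to0$ in $C^{2,\alpha}$. Then
\[
\lambda_{i,\e}=F_i(\Pi_iv_\e,\beta_{i,\e})+2\pi\e\,\Phi_i(p_i)+o(\e).
\]
The same holds if $(p_1,p_2)$ is replaced by any pair of points in $\{r<r_0\}$, the surfaces being moved so as to touch there.
\end{proposition}

\begin{proof}
We use only that the contact points lie away from the supports of the $\psi_l$, so the last sentence needs no separate proof. By symmetry we may take $i=1$.

{\bf Step 1: the sheet is a graph.} Fix $R$ large and $\rho$ small. Let $\cA\subset S_\e$ be the annulus bounded by the curve over $\{r=\rho\}\subset\Si_1$ and by the curve corresponding to $\{r=R\}$ on the end of $\Si^c$ which faces it. For small $\e$, the image of $\cA$ lies in $B_{2\rho}$. There the position vector satisfies $\Delta|y|^2=4+2H\langle y,\nu\rangle\geq2$, so the divergence theorem gives ${\rm Area}(\cA)=O(\rho^2)$. The two boundary curves have total geodesic curvatures $2\pi+O(\rho^2)+o(1)$ and $-2\pi+O(R^{-2})+o(1)$. By the Gauss--Bonnet theorem,
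\[
\int_\cA|A|^2=\int_\cA(H^2-2\det A)=O(\rho^2+R^{-2})+o(1).
\]

Identify $\cA$ conformally with $[0,T]\times S^1$. An essential annulus of sufficiently large modulus in a flat cylinder contains a straight subcylinder of length one \cite[Chapter 4]{Ah}. We apply this to the collars $\{\rho/m\leq r\leq\rho\}$ and $\{R\e\leq r\leq mR\e\}$ of $\cA$, where $m$ is a large absolute constant. The rest of $\cA$ then lies in $[1,T-1]\times S^1$, where the normal has small oscillation by Lemma~\ref{le:app} in the appendix. On each collar the normal is almost constant, and on the first it is close to $\del_z$.

Thus, with $R$ and $\rho$ now fixed, the normal is close to $\del_z$ on all of $\cA$ for small $\e$. In particular, $\cA$ is attached to the lower end of the catenoid. The vertical projection of $\cA$ is an orientation preserving local diffeomorphism. It maps the boundary to two nested Jordan curves, with winding numbers $1$ and $-1$. Counting preimages by winding number shows that $\cA$ is the graph of a function $u$, with small gradient, over the region between these curves.

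{\bf Step 2: capping.} Let $\hat\chi=\chi(r/(2R\e))$, and replace $u$ by
\[
\hat u=\hat\chi\,u-(1-\hat\chi)\,c_\e(2R\e),
\]
which is defined across the hole and still has small gradient. On $\{|x|\leq4R\}$, the functions $\e^{-1}\hat u(\e x)$ converge in $C^2$. Their limit $u_0$ has the same gradient as $-{\rm arccosh}|x|$ along $|x|=4R$. The mean curvature $h_0$ of the graph of $u_0$ therefore satisfies
\[
\int_{|x|\leq4R}h_0\,dx=\int_{|x|=4R}\frac{\del_ru_0}{\sqrt{1+|\nabla u_0|^2}}=-2\pi .
\]
On $\{r\leq4R\e\}$, the graph of $\hat u$ has mean curvature $\e^{-1}(h_0(x/\e)+o(1))$.

Join this graph to the part of $S_\e$ over $\Si_1\cap\{r\geq\rho\}$, and apply $\tau_{1,\e}^{-1}$. Since the slope is small, the result is the normal graph of a function $\hat v_\e$ over all of $\Si_1$, with uniformly bounded gradient. On any compact subset of $\Si_1\setminus\{p_1\}$ we have $\hat v_\e=v_\e$ for small $\e$, and so $\hat v_\e\to0$ uniformly. On the cap, the Jacobian of the projection to $\Si_1$ with respect to $x$ tends to $1$. Consequently
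\[
\cH(\hat v_\e)=H+\Psi_1\lambda_{1,\e}+\e\,\omega_\e,
\]
where $\omega_\e$ is bounded in $L^1$ and converges weakly to $-2\pi\delta_{p_1}$. Lemma~\ref{le:load} now gives the formula.
\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{th:2} and \ref{th:3}]
Apply Proposition~\ref{pr:force} with $\lambda_{i,\e}=0$ and $\beta_{i,\e}=\e b_i+o(\e)$. By (\ref{eq:taylor}), we get $F_i(\Pi_iv_\e)/\e\to\ell_i(p_i,b_i)$. Since $\Pi_iv_\e\to0$, this limit lies in $\cC_i$ by Lemma~\ref{le:cone}. For a rigid connected sum, take $b_i=0$.
\end{proof}

\section{Connected sums modulo the Jacobi fields}\label{se:mod}

We now allow the point of contact to move. For $q_i$ in a small closed neighbourhood $U_i$ of $p_i$, choose a rigid motion $\sigma_{q_i}$ which takes $X(q_i)$ to $0$ and $\nu(q_i)$ to $\nu(p_i)$. Reparametrize $\sigma_{q_i}\circ X$, inside $\{r<2r_0\}$ only, so that it is again a graph in the coordinate $x$ for $r\leq r_0$. We make these choices smoothly in $q_i$, and trivially when $q_i=p_i$. The construction of \S\ref{se:neck}, applied to the moved surfaces, gives immersions $X_\e^q$ of the fixed manifold $\Si_\e$, with normals $\nu_\e^q$. Here and below, unindexed letters such as $q=(q_1,q_2)$ denote pairs.

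Let $\mathfrak a$ be the space of Killing fields spanned by the vertical translation and the rotations about the two horizontal axes. The map which takes $Y\in\mathfrak a$ to the $1$-jet of $\langle Y,\nu\rangle$ at $p_i$ is an isomorphism. Let $\chi_0=\chi(r/r_0)$. For $w\in\cX(\Si_\e)$ and $Y_1,Y_2\in\mathfrak a$, consider the immersion given on the side of $\Si_i$ by
\[
Z=\exp(\chi_0Y_i)\,(X_\e^q+w\,\nu_\e^q).
\]
On $\{r\geq2r_0\}$ this is the normal graph of $w$ over $\Si_i$, moved by $\tau_i=\exp(Y_i)\,\sigma_{q_i}$. Write $H_Z$ for its mean curvature, and set
\[
\cN_\e^q(w,Y,\lambda)=(H_Z-H-\Psi\lambda,\ w|_{\del\Si},\ \Pi w).
\]

\begin{proposition}\label{pr:glue}
For $\e$, $\xi$ and $\|\beta\|_{C^{2,\alpha}}$ small, and $q\in U_1\times U_2$, the equation $\cN_\e^q(w,Y,\lambda)=(0,\beta,\xi)$ has a solution which depends continuously on $(q,\xi,\beta)$ and satisfies
\begin{equation}\label{eq:size}
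\|w\|_\cX+|Y|+|\lambda|\leq C\big(\e^{1/4}|\log\e|+|\xi|+\|\beta\|_{C^{2,\alpha}}\big).
\end{equation}
If $\beta=\e b$, then
\begin{equation}\label{eq:reduced}
\e^{-1}\lambda_i=\e^{-1}F_i(\xi_i)-\ell_i(q_i,b_i)+o(1)
\end{equation}
as $\e+|\xi|\to0$, uniformly in $q$ and for $b$ in bounded subsets of $C^{2,\alpha}$.
\end{proposition}

\begin{proof}
For $q=p$, the differential at $0$ is the operator $\cD_\e$ associated with
\[
\cD(w,Y,\lambda)=\big(Lw+L(\chi_0\langle Y,\nu\rangle)-\Psi\lambda,\ w|_{\del\Si},\ \Pi w\big).
\]
To find a right inverse for $\cD$, solve (\ref{eq:mod}) on each summand, and choose $Y_i$ so that $v+\langle Y_i,\nu\rangle$ has zero $1$-jet at $p_i$. Put $w=v+(1-\chi_0)\langle Y_i,\nu\rangle$. By Lemma~\ref{le:reg}, this is bounded in $\cX(\Si^*)$. Since $L\langle Y_i,\nu\rangle=0$, we have $\cD(w,Y,\lambda)=(f,\beta,\xi)$. Proposition~\ref{pr:transfer} therefore gives a uniformly bounded right inverse $\mathcal G_\e$ for $\cD_\e$.

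The derivatives of $X^q_\e$ with respect to $q$ are $O(r^2)$ in scale invariant norms, and $Y$ acts only on a fixed compact region. So, as in (\ref{eq:quad}),
\[
\|D\cN_\e^q(w,Y,\lambda)-\cD_\e\|\leq C\big(\|w\|_\cX+|Y|+{\rm dist}(q,p)\big).
\]
If the $U_i$ are small, $\cN_\e^q\circ\mathcal G_\e-{\rm Id}$ thus has Lipschitz constant at most $1/2$ on a ball of fixed radius. The estimate (\ref{eq:err}) is uniform in $q$. The contraction principle gives the solution, its continuity, and (\ref{eq:size}).

To prove (\ref{eq:reduced}), take any sequence of parameters with $\e\to0$, $\xi\to0$ and $b$ bounded. We may assume that $q\to q^\infty$. By (\ref{eq:size}), the immersions $Z$ converge in $C^2$ away from the neck to the surfaces $\sigma_{q_i^\infty}(\Si_i)$. Also $w=O(r^{3/2})$, so their dilates by $\e^{-1}$ converge to $\Si^c$. If we let the discs shrink slowly enough, they satisfy the hypotheses of Proposition~\ref{pr:force} at the contact $q^\infty$, with $\Pi v_\e=\xi$ and $\beta_\e=\e b$. That proposition and (\ref{eq:taylor}) give (\ref{eq:reduced}) along the sequence, which proves the uniform statement.
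\end{proof}

Suppose that the parameters can be chosen, for all small $\e$, so that $\lambda=0$, $q\to p$, $\xi\to0$, and $\beta\to0$ in $C^\infty$. Then (\ref{eq:size}) and elliptic regularity show that the immersions $Z$ form a connected sum up to rigid motions, with boundary displacement $\beta$.

\section{Solving the reduced equations}\label{se:solve}

By (\ref{eq:reduced}), the equations $\lambda_1=\lambda_2=0$ decouple to leading order. We therefore consider one summand, with a given function $b$. Fix an arc of $\del\Si$ and a $k$-dimensional space $E$ of smooth functions supported in it, such that $B:E\to\R^k$ is an isomorphism.

Let $\delta>0$. A {\em $\delta$-family} consists of a closed ball or cube $Q\subset\R^k$ and continuous maps
\[
q:Q\to U,\qquad b':Q\to E,\qquad\xi_\e:Q\to\R^k\quad(\e\text{ small}),
\]
with the following properties. First, ${\rm dist}(q,p)\leq\delta$, $|Bb'|\leq\delta$, and $\xi_\e\to0$ uniformly as $\e\to0$. Second, for all small $\e$ the map
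\[
h_\e=\e^{-1}F(\xi_\e)-\ell(q,b+b'):Q\to\R^k
\]
satisfies $|h_\e|\geq c>0$ on $\del Q$, with $c$ independent of $\e$, and has nonzero degree. If $k=0$, we take $Q$ to be a point and there is no condition.

\begin{lemma}\label{le:deg}
Suppose that both summands have $\delta$-families for every $\delta>0$. Then there is a connected sum up to rigid motions with boundary displacement $\e(b_i+b'_{i,\e})$, where $b'_{i,\e}\in E_i$ tends to $0$. If $b'\equiv0$ in all these families, then $b'_{i,\e}=0$.
\end{lemma}

\begin{proof}
Substitute the two families into Proposition~\ref{pr:glue}. By (\ref{eq:reduced}), the continuous map $\e^{-1}(\lambda_1,\lambda_2)$ on $Q_1\times Q_2$ differs from $h_{1,\e}\times h_{2,\e}$ by $o(1)$. The product map has nonzero degree and is bounded away from $0$ on the boundary. So $(\lambda_1,\lambda_2)$ has a zero for all $\e\leq\e(\delta)$, and we may assume that $|\xi_\e|\leq\delta$ for these $\e$. It remains to let $\delta$ tend to $0$ sufficiently slowly with $\e$.
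\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:2}]
Let $y_0=\ell(p,b)\in\cC$, and let $\xi(t)$ be the curve given by Lemma~\ref{le:cone}(2) for $y_0$. On $Q=\{|y|\leq\delta\}$, take $q=p$, $\xi_\e=\xi(\e)$ and $b'(y)=(B|_E)^{-1}y$. Then $h_\e(y)\to-y$ uniformly, so this is a $\delta$-family, and Lemma~\ref{le:deg} applies.

The map $b\mapsto\ell(p,b)$ is affine, continuous and onto. Hence the functions $b$ with $\ell(p,b)\notin\mathcal Z$ form an open dense set. If $y_0\in\cC\setminus\mathcal Z$, let $Q$ and $\xi_\e$ be the ball and the maps of Lemma~\ref{le:cone}(3), and take $q=p$ and $b'=0$. Then $h_\e(y)\to y-y_0$ uniformly, so we have a $\delta$-family with $b'\equiv0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:3}]
We take $b=b'=0$ and construct $\delta$-families in each case.

In case (c), take $Q$ to be the unit ball, $q=p$ and $\xi_\e(y)=\rho_\e y$. Here $\rho_\e\to0$ so slowly that $\e^{-1}\min_{|\xi|=\rho_\e}|F(\xi)|\to\infty$. Then $h_\e$ has the same degree as $F$. Moreover, for any $y\in\R^k$ and small $t$, the equation $F(\xi)=ty$ has a solution with $|\xi|\leq\rho_t$. So $\cC=\R^k$.

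In cases (a) and (b), let $\xi(t)$ be the curve of Lemma~\ref{le:cone}(2) for $-2\pi\Phi(p)\in\cC$. We take $\xi_\e=\xi(s\e)$, where $s:Q\to[1/4,2]$ is a continuous function to be chosen. Then $h_\e$ converges uniformly to
\[
h(s,q)=2\pi\big(\Phi(q)-s\,\Phi(p)\big).
\]
Property (b) says exactly that $\Phi(p)$ and the first derivatives of $\Phi$ at $p$ span $\R^k$, that is, that $h$ is a submersion at $(1,p)$. In that case, let $(s,q)$ parametrize a small $k$-dimensional disc centred at $(1,p)$ on which $h$ is an embedding. The degree is $\pm1$.

Suppose finally that (a) holds and (b) does not. After a change of basis we have $\phi_1(p)=0$, and either $k=1$, or $k=2$ and $\phi_2(p)=1$. By the strong maximum principle and unique continuation, $\phi_1$ takes both signs in every neighbourhood of $p$. Choose a path $q(y_1)$, $|y_1|\leq1$, within distance $\delta$ of $p$, with $\phi_1(q(-1))<0<\phi_1(q(1))$. If $k=1$, take $s=1$. If $k=2$, take $s=\phi_2(q(y_1))-y_2/2$ on the square $[-1,1]^2$, so that $h=2\pi(\phi_1(q(y_1)),\,y_2/2)$. In both cases the degree is $1$.
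\end{proof}

\section{Criteria and examples}\label{se:ex}

\begin{proof}[Proof of Proposition~\ref{pr:scope}]
The assertion about (a) is clear, and (b) is an open condition. Suppose that $1\leq k\leq3$ and that (b) fails on an open set. Shrinking this set, we may assume that $\phi_1\neq0$ on it, and then $k\geq2$. The ratios $s_j=\phi_j/\phi_1$, $j\geq2$, solve $\dv(\phi_1^2\nabla s_j)=0$, and the failure of (b) means that their differentials are linearly dependent at each point. By unique continuation $s_2$ is not locally constant, so we may assume that $\nabla s_2\neq0$. Hence $k=3$, and locally $s_3=\gamma(s_2)$ for a smooth function $\gamma$. The equation gives $\gamma''(s_2)|\nabla s_2|^2=0$. So $\phi_1,\phi_2,\phi_3$ are linearly dependent on an open set, which contradicts unique continuation.

For the last assertion, let $f(\xi)$ be the value of ${\rm Area}+H\,{\rm Vol}$ on the graph of $W=W(\xi,0)$. This is a real analytic function, and
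\[
\del_mf=-\int J(W)\,(\Psi F)\,\del_mW .
\]
Since $\del_mW=\phi_m$ at $\xi=0$, we get $\nabla f=-M(\xi)F(\xi)$, where $M(0)$ is the identity matrix. By hypothesis, $f$ has a strict local minimum at $0$. As $f$ is constant along any arc of critical points, curve selection shows that $0$ is an isolated critical point. A gradient has degree $1$ at an isolated critical point which is a local minimum \cite{Am}. So $F$ has degree $(-1)^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ex}]
Reversing the normal changes the sign of every admissible load, and hence that of $\cC$. Suppose that $k=1$, and that there are functions $v_a=a\phi_1+O(a^2)$, vanishing on $\del\Si$, with
\[
\cH(v_a)-H=a^m\omega+O(a^{m+1}),\qquad c_0:=\int\omega\,\phi_1\neq0 .
\]
By Lemma~\ref{le:load} and analyticity, $F(\xi)=c_0\xi^m+O(\xi^{m+1})$. By Lemma~\ref{le:cone}, $\cC=\R$ if $m$ is odd, and $\cC$ is the closed half-line containing $c_0$ if $m$ is even.

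On a hemisphere, which we scale to have radius $2$, the space $K$ is spanned by the first Dirichlet eigenfunction $\phi_1$, the component of $\nu$ along the axis. The spherical cap with the same boundary and centre at height $a$ is the graph of a function $a\phi_1+O(a^2)$. Its mean curvature is $-2/\sqrt{4+a^2}=-1+a^2/8+O(a^4)$. So $m=2$ and $c_0>0$.

On the cylinder, $H=-1$ and $L=\del_t^2+\del_\theta^2+1$, so $K$ is spanned by $\sin t$. For $v=v(t)$,
\begin{align*}
\cH(v)+1&=\frac{v''}{(1+v'^2)^{3/2}}-\frac1{(1+v)(1+v'^2)^{1/2}}+1\\
&=v''+v-v^2+\tfrac12v'^2+v^3-\tfrac12vv'^2-\tfrac32v''v'^2+\cdots,
\end{align*}
where the dots are terms of order at least four. If $N$ is odd, take $v_a=a\sin t$. Then $m=2$, $\omega=\frac12\cos^2t-\sin^2t$ and $c_0=-2\pi$. If $N$ is even, the function $v_a=a\sin t+\frac12a^2(\cos^2t-\cos t)$ vanishes at both ends. It gives $m=3$,
\[
\omega=\sin t-2\sin t\cos^2t+\tfrac32\sin t\cos t,
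\]
and $c_0=N\pi^2/2$.
\end{proof}

\section{Appendix: CMC annuli with small total curvature}

The following estimate adapts the usual analysis of necks of harmonic maps \cite{Pa}.

\begin{lemma}\label{le:app}
There are absolute constants $\mathsf e_0>0$ and $C$ with the following property. Let $Z:[0,T]\times S^1\to\R^3$, $T\geq2$, be a conformal CMC immersion with $\mathsf e=\int|A|^2\leq\mathsf e_0$. Then its unit normal has oscillation at most $C\sqrt{\mathsf e}$ on $[1,T-1]\times S^1$.
\end{lemma}

\begin{proof}
All derivatives refer to the flat coordinates $(t,\theta)$. Let $U=(HZ,\nu)$ and $e=|\nabla U|^2$. Since $H^2\leq2|A|^2$, we have $\int e\leq5\mathsf e$. The equations for $U$ are
\[
\Delta(HZ)=(HZ)_t\times(HZ)_\theta,\qquad\Delta\nu=-|\nabla\nu|^2\nu .
\]
Let $\del$ be $\del_t$ or $\del_\theta$. Differentiating gives $|\Delta\del U|\leq C(|\nabla U|\,|\nabla\del U|+e\,|\del U|)$, and hence
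\begin{equation}\label{eq:boch}
\Delta|\del U|^2\geq\tfrac32|\nabla\del U|^2-Ce\,|\del U|^2 .
\end{equation}
In particular $\Delta e\geq-Ce^2$. A nonnegative function on the unit disc which satisfies this inequality, and has small integral, is bounded at the centre by a constant times that integral \cite[\S4.3]{MS}. Thus $e\leq C\mathsf e$ on $[1,T-1]\times S^1$.

Let $\Theta(t)=\int|U_\theta|^2\,d\theta$. By (\ref{eq:boch}) and Wirtinger's inequality, $\Theta''\geq\Theta$ on $[1,T-1]$ if $\mathsf e_0$ is small. The maximum principle gives
\[
\Theta(t)\leq C\mathsf e\,\big(\exp(1-t)+\exp(t-T+1)\big).
\]
Conformality and ${\rm tr}\,A=H$ imply that $|\nu_t|\leq|\nu_\theta|+|HZ_\theta|\leq2|U_\theta|$. So the average of $\nu$ over the circle $\{t\}\times S^1$ varies by at most $C\int_1^{T-1}\sqrt\Theta\,dt\leq C\sqrt{\mathsf e}$. On each circle, the oscillation of $\nu$ is at most $C\sqrt{\Theta}\leq C\sqrt{\mathsf e}$.
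\end{proof}

\end{document}
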